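\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remar}[prop]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\tr}{tr}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Aa}{\mathfrak A}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\kbar}{\bar k}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Thetabar}{\overline{\Theta}}
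\newcommand{\ps}{\mathrm{ps}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\cPC}{\mathrm{cPC}}

\title[Pseudocharacters and linear recurrences]
{Deformations of pseudocharacters and linear recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Pa\v{s}k\={u}nas and
Quast that all deformations of a residual $G$-pseudocharacter of a
profinite group factor through one explicit virtually pro-$p$ quotient,
so that the deformation ring is noetherian under Mazur's finiteness
condition. The proof rests on the observation that the values of a
pseudocharacter along the powers of a group element satisfy a linear
recurrence, which comes from the Cayley--Hamilton theorem for matrices.
The same argument applies to pseudocharacters with values in $p$-adic
Banach algebras.
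\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If $g$ and $h$ are $d\times d$ matrices then the sequence
$m\mapsto\tr(gh^m)$ satisfies the linear recurrence given by the
characteristic polynomial of $h$. If the entries lie in a finite local
ring of residue characteristic $p$, and this polynomial reduces to
$(T-1)^d$, then the sequence is periodic and its period is a power of
$p$. To see this one needs only the recurrence, and may forget the
matrices. Pseudocharacters, introduced for reductive groups by
V.~Lafforgue \cite{Laf}, are designed to retain identities of this kind
when no representation is present. We show that this remark, applied to
an arbitrary invariant function in place of the trace, proves the main
theorem of Pa\v{s}k\={u}nas--Quast \cite{PQ}.

\subsection{Results}\label{sec_results}
Throughout, $L/\Qp$ is a finite extension, $\OO$ is its valuation ring
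and $k$ is the residue field. We fix a profinite group $\Gamma$ and a
generalised reductive group scheme $G$ over $\OO$. Thus $G$ is smooth and
affine, its neutral component $G^0$ is reductive, and $G/G^0$ is finite.
For an open normal subgroup $K$ of $\Gamma$ we write $K(p)$ for its
maximal pro-$p$ quotient and put
\[
N_K:=\Ker(K\rightarrow K(p)),\qquad Q_K:=\Gamma/N_K .
\]
The subgroup $N_K$ is closed and normal in $\Gamma$, and $Q_K$ is an
extension of the finite group $\Gamma/K$ by $K(p)$.

Let $\Thetabar$ be a continuous $G$-pseudocharacter of $\Gamma$ over $k$,
and let $R^{\ps,\Gamma}_{\Thetabar}$ be its universal deformation ring;
the definitions are in Section \ref{sec_pc}. Choose any continuous
representation $\rhobar:\Gamma\rightarrow G(\kbar)$ with pseudocharacter
$\Thetabar$, and let $Q:=Q_{\Ker\rhobar}$.

\begin{thm}[Theorem \ref{main}]\label{intro_main}
Every deformation of $\Thetabar$ factors through $Q$, and the natural map
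$R^{\ps,\Gamma}_{\Thetabar}\rightarrow R^{\ps,Q}_{\Thetabar}$ is an
isomorphism.
\end{thm}

There is no hypothesis on $\Gamma$, $p$ or $\Thetabar$. Mazur's condition
$\Phi_p$ asks that $\Hom^{\cont}(\Gamma',\Fp)$ be finite whenever
$\Gamma'$ is an open subgroup of $\Gamma$.

\begin{cor}[Corollary \ref{noeth}]\label{intro_noeth}
Under the condition $\Phi_p$ the ring $R^{\ps,\Gamma}_{\Thetabar}$ is
noetherian.
\end{cor}

These statements are \cite[Theorem 1.1, Corollary 1.2]{PQ}, and our
contribution is the proof. With little change it also gives the following.

\begin{prop}[Proposition \ref{banach}]\label{intro_banach}
A continuous $G$-pseudocharacter of $\Gamma$ over a commutative Banach
$L$-algebra factors through $Q_K$ for some open normal subgroup $K$.
\end{prop}

For affinoid algebras this is \cite[Proposition 8.1]{PQ}. It is the step
that allows one to construct the rigid analytic space of
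$G$-pseudocharacters under $\Phi_p$, as we recall in Corollary
\ref{rigid}.

\subsection{What was known before}
The closest predecessor of our argument is Chenevier's proof of Theorem
\ref{intro_main} for determinant laws \cite[Lemma 3.8]{Che}, which are
equivalent to $\GL_d$-pseudocharacters by Emerson--Morel \cite{EM}. He
maps $\Gamma$ to the units of a Cayley--Hamilton algebra and shows that
$\Ker\rhobar$ lands in the subgroup of units congruent to $1$ modulo the
radical, a pro-$p$ group. Quast \cite{Q} proved Corollary
\ref{intro_noeth} for topologically finitely generated $\Gamma$, and under
$\Phi_p$ for a list of classical groups, whose invariants he compares
with those of $\GL_d$.

For general $G$ one has no Cayley--Hamilton algebra, and \cite{PQ} takes
a geometric route. When $\Gamma$ is free profinite of finite rank, the
ring $R^{\ps,\Gamma}_{\Thetabar}$ is shown to embed into the framed
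deformation ring of a $G$-semisimple $\rhobar$. This uses Seshadri's
geometric invariant theory over a base, the closedness of the orbit of
$\rhobar$, and the normality of completions of excellent normal rings.
The general case is reduced to this one through finitely generated
subgroups. To treat affinoid algebras, a parallel theory is then developed
for deformations of pseudocharacters over local fields.

\subsection{What we do instead}
We keep from \cite{Che} and \cite{PQ} the aim of showing that
$\Ker\rhobar$ becomes pro-$p$ modulo the kernel of a deformation $\Theta$,
but we test this on one group element $\delta$ and one invariant function
$f$ at a time. The right translates of $f$ lie in a representation of $G$
of finite rank. The Cayley--Hamilton identity in this representation is a
relation between \emph{invariant} functions, so $\Theta$ can be applied
to it. The result is a linear recurrence for the sequence
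\[
m\mapsto \Theta_n(f)(\gamma_1,\ldots,\gamma_{n-1},\gamma_n\delta^m).
\]
If $\rhobar(\delta)=1$ then the recurrence forces the period to be a
power of $p$. This power depends on $f$, but no uniform bound is needed:
every cluster point of $\delta,\delta^p,\delta^{p^2},\ldots$ lies in the
kernel of $\Theta$, and that is enough.

In effect, Chenevier's algebra is replaced by a commutative ring
$A[T]/(P)$ which is allowed to vary with $f$ and $\delta$. Viewing
invariant functions as matrix coefficients goes back to Lafforgue's
excursion operators, and his Eichler--Shimura relations
\cite[Section 7]{Laf} are Cayley--Hamilton identities of a similar shape.

The proof of Theorem \ref{intro_main} occupies Sections \ref{sec_rec} and
\ref{sec_prop}. Besides the formal properties recalled in Section
\ref{sec_pc}, it uses only the local finiteness of representations of $G$
and the Cayley--Hamilton theorem. In Sections \ref{sec_mazur} and
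\ref{sec_rigid} we also use Seshadri's theorem that rings of invariants
are finitely generated. No result of \cite{PQ} is assumed.

\section{Lafforgue's pseudocharacters}\label{sec_pc}

This section contains standard material, for which see \cite{Q}. All
rings are commutative. We let $G^0$ act on $G^n$ by simultaneous
conjugation. Formulas for functions on $G^n$ are to be read on points
with values in arbitrary $\OO$-algebras.

By a \emph{word} we mean a non-empty product of variables
$x_1,\ldots,x_r$, with repetitions allowed and without inverses. An
$n$-tuple $w$ of words defines a map $\Gamma^r\rightarrow\Gamma^n$ and a
$G^0$-equivariant morphism $G^r\rightarrow G^n$, both denoted by $w$.

\begin{defi}\label{def_pc}
A \emph{$G$-pseudocharacter} $\Theta$ of $\Gamma$ over an $\OO$-algebra
$A$ consists of $\OO$-algebra homomorphisms
$\Theta_n:\OO[G^n]^{G^0}\rightarrow\Map(\Gamma^n,A)$, $n\ge1$, such that
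\begin{equation}\label{subst}
\Theta_r(f\circ w)=\Theta_n(f)\circ w
\quad\text{for all } f\in\OO[G^n]^{G^0},
\end{equation}
whenever $w$ has one of the following two forms:
\begin{enumerate}
\item $w=(x_{\zeta(1)},\ldots,x_{\zeta(n)})$ for a map
$\zeta:\{1,\ldots,n\}\rightarrow\{1,\ldots,r\}$;
\item $w=(x_1,\ldots,x_{n-1},x_nx_{n+1})$ and $r=n+1$.
\end{enumerate}
If $A$ is a topological ring, $\Theta$ is \emph{continuous} if all the
functions $\Theta_n(f)$ are. We write $\cPC^{\Gamma}_G(A)$ for the set of
continuous $G$-pseudocharacters.
\end{defi}

The identity \eqref{subst} then holds for every tuple of words $w$.
Indeed, it is preserved under composition of tuples. Any $w$ is obtained
by first listing all its letters, using (1), and then multiplying
neighbouring entries, using (2) and permutations.

The pseudocharacter of a representation $\rho:\Gamma\rightarrow G(A)$
sends $f$ to the function
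$(\gamma_1,\ldots,\gamma_n)\mapsto f(\rho(\gamma_1),\ldots,\rho(\gamma_n))$.

\subsection{Kernels}
Let $\Ker(\Theta)$ consist of those $\delta\in\Gamma$ which satisfy
\[
\Theta_n(f)(\gamma_1,\ldots,\gamma_{n-1},\gamma_n\delta)
=\Theta_n(f)(\gamma_1,\ldots,\gamma_n)
\]
for every choice of $n$, $f$ and $\gamma_1,\ldots,\gamma_n$.

\begin{lem}\label{kernel}
Let $A$ be Hausdorff and let $\Theta\in\cPC^{\Gamma}_G(A)$. Then
$\Ker(\Theta)$ is a closed normal subgroup of $\Gamma$. If
$N\subset\Ker(\Theta)$ is closed and normal in $\Gamma$, then $\Theta$ is
inflated from a unique element of $\cPC^{\Gamma/N}_G(A)$.
\end{lem}

\begin{proof}
It is immediate that $\Ker(\Theta)$ is a closed subgroup. By
\eqref{subst} for permutations, the functions $\Theta_n(f)$ are right
invariant under $\Ker(\Theta)$ in each variable, which gives the last
assertion. For $\delta\in\Ker(\Theta)$, $\sigma\in\Gamma$ and $w$ as in
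(2) we get
\[
\Theta_n(f)(\ldots,\gamma_n\sigma\delta\sigma^{-1})
=\Theta_{n+1}(f\circ w)(\ldots,\gamma_n\sigma\delta,\sigma^{-1}).
\]
We may delete $\delta$ on the right, and hence on the left. So
$\Ker(\Theta)$ is normal.
\end{proof}

In the situation of the lemma we say that $\Theta$ \emph{factors through}
$\Gamma/N$.

\subsection{Deformations}
Let $\Aa_{\OO}$ be the category of local artinian $\OO$-algebras with
residue field $k$. These are finite rings, and they carry the discrete
topology. For $\Thetabar\in\cPC^{\Gamma}_G(k)$ and $A\in\Aa_{\OO}$ let
$\Def^{\Gamma}_{\Thetabar}(A)$ be the fibre of
$\cPC^{\Gamma}_G(A)\rightarrow\cPC^{\Gamma}_G(k)$ above $\Thetabar$. The
functor $\Def^{\Gamma}_{\Thetabar}$ is pro-represented by a profinite
local $\OO$-algebra $R^{\ps,\Gamma}_{\Thetabar}$ \cite[Theorem 5.4]{Q}.
Over $\kbar$, the pseudocharacter $\Thetabar$ comes from a representation
$\rhobar:\Gamma\rightarrow G(\kbar)$ with open kernel
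\cite[Theorems 3.7, 3.8]{Q}. These two facts serve only to define the
objects which appear in Theorem \ref{intro_main}.

\section{Linear recurrences}\label{sec_rec}

Recall that representations of a flat affine group scheme over a
noetherian ring are \emph{locally finite}: any finite subset lies in a
subrepresentation that is finitely generated as a module
\cite[I.2.13]{Jan}.

\begin{lem}\label{CH}
Let $f\in\OO[G^n]$. There are $d\ge1$ and
$c_0,\ldots,c_d\in\OO[G]^{G^0}$ such that $c_d=1$,
$\sum_{i}c_i(1)T^i=(T-1)^d$, and
\begin{equation}\label{CH_eq}
\sum_{i=0}^d c_i(h)\,f(g_1,\ldots,g_{n-1},g_nh^i)=0
\end{equation}
as a function of $(g_1,\ldots,g_n,h)\in G^{n+1}$.
\end{lem}

\begin{proof}
Let $G$ act on $\OO[G^n]$ by right translation in the last variable.
Choose a non-zero subrepresentation $V$ which contains $f$ and is
finitely generated over $\OO$. Since $G$ is flat, $V$ is torsion free,
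and hence free of some rank $d\ge1$. Let $\tau:G\rightarrow\GL(V)$ be the
action, and define the $c_i$ by
\[
\det(T-\tau(h))=\sum_{i=0}^d c_i(h)T^i.
\]
They are invariant under conjugation, $c_d=1$, and for $h=1$ the
polynomial is $(T-1)^d$. If $B$ is an $\OO$-algebra and $h\in G(B)$, then
the Cayley--Hamilton theorem gives $\sum_i c_i(h)\tau(h)^if=0$ in
$V\otimes_{\OO}B$. Mapping this to $\OO[G^n]\otimes_{\OO}B$ and
evaluating at $(g_1,\ldots,g_n)\in G(B)^n$ gives \eqref{CH_eq}.
\end{proof}

\begin{prop}\label{recurrence}
Let $\Theta$ be a $G$-pseudocharacter of $\Gamma$ over $A$, let
$f\in\OO[G^n]^{G^0}$ and let $\gamma_1,\ldots,\gamma_n,\delta\in\Gamma$.
With $c_i$ as in Lemma \ref{CH}, define a monic polynomial
$P_\delta\in A[T]$ and an $A$-linear map $\lambda:A[T]\rightarrow A$ by
\[
P_\delta:=\sum_{i=0}^d\Theta_1(c_i)(\delta)\,T^i,\qquad
\lambda(T^m):=\Theta_n(f)(\gamma_1,\ldots,\gamma_{n-1},\gamma_n\delta^m).
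\]
Then $\lambda$ vanishes on the ideal generated by $P_\delta$.
\end{prop}

\begin{proof}
Since $f$ and the $c_i$ are invariant, both factors of each term in
\eqref{CH_eq} lie in $\OO[G^{n+1}]^{G^0}$. Apply the ring homomorphism
$\Theta_{n+1}$ to \eqref{CH_eq} and evaluate at
$(\gamma_1,\ldots,\gamma_{n-1},\gamma_n\delta^m,\delta)$. By
\eqref{subst} the result is
\[
\sum_{i=0}^d\Theta_1(c_i)(\delta)\,
\Theta_n(f)(\gamma_1,\ldots,\gamma_{n-1},\gamma_n\delta^{m+i})=0.
\]
This says that $\lambda(T^mP_\delta)=0$ for all $m\ge0$.
\end{proof}

\section{The pro-$p$ quotient}\label{sec_prop}

\begin{lem}\label{criterion}
Let $A$ be Hausdorff, let $\Theta\in\cPC^{\Gamma}_G(A)$ and let $K$ be an
open normal subgroup of $\Gamma$. Suppose that
\begin{equation}\label{limit}
\lim_{s\to\infty}
\Theta_n(f)(\gamma_1,\ldots,\gamma_{n-1},\gamma_n\delta^{p^s})
=\Theta_n(f)(\gamma_1,\ldots,\gamma_n)
\end{equation}
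for all $\delta\in K$, $n\ge 1$, $f\in\OO[G^n]^{G^0}$ and
$\gamma_1,\ldots,\gamma_n\in\Gamma$. Then $\Theta$ factors through $Q_K$.
\end{lem}

\begin{proof}
Let $U$ be an open normal subgroup of $K$ containing
$H:=K\cap\Ker(\Theta)$, and let $\delta\in K$. As $K$ is compact, the
sequence $(\delta^{p^s})_{s\ge0}$ has a cluster point $\delta'\in K$.
Each $\Theta_n(f)$ is continuous and $A$ is Hausdorff, so \eqref{limit}
gives $\delta'\in H$. Thus $U$ is a neighbourhood of $\delta'$, and
$\delta^{p^s}\in U$ for some $s$. Hence every element of the finite group
$K/U$ has $p$-power order. It follows that $K/H$ is pro-$p$, that is,
$N_K\subset H$. Now apply Lemma \ref{kernel}.
\end{proof}

Let $\Thetabar$, $\rhobar$ and $Q$ be as in Section \ref{sec_results}.

\begin{thm}\label{main}
For every $A\in\Aa_{\OO}$, every
$\Theta\in\Def^{\Gamma}_{\Thetabar}(A)$ factors through $Q$. Hence the
natural map
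$R^{\ps,\Gamma}_{\Thetabar}\rightarrow R^{\ps,Q}_{\Thetabar}$ is an
isomorphism.
\end{thm}

\begin{proof}
We check \eqref{limit} for $K=\Ker\rhobar$. Fix $\delta\in K$, $f$ and
$\gamma_1,\ldots,\gamma_n$, and let $P_\delta$ and $\lambda$ be as in
Proposition \ref{recurrence}. The image of $\Theta_1(c_i)(\delta)$ in $k$
is $c_i(\rhobar(\delta))=c_i(1)$, so
\[
P_\delta\equiv(T-1)^d \pmod{\mm_A}.
\]
Therefore $E:=A[T]/(P_\delta)$ is a finite local ring with residue field
$k$, and $T\in1+\mm_E$. The group $1+\mm_E$ has the same cardinality as
$\mm_E$, which is a power of $p$. So for all large $s$ we have
$T^{p^s}=1$ in $E$, and Proposition \ref{recurrence} gives
$\lambda(T^{p^s})=\lambda(1)$. This proves \eqref{limit}, and Lemma
\ref{criterion} shows that $\Theta$ factors through $Q$.

Thus inflation
$\Def^{Q}_{\Thetabar}\rightarrow\Def^{\Gamma}_{\Thetabar}$ is an
isomorphism of functors, and so it induces an isomorphism of the rings
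which pro-represent them.
\end{proof}

\begin{remar}
The group $N_{\Ker\rhobar}$ lies in the kernel of each artinian
specialisation of the universal deformation, so the universal deformation
factors through $Q$ as well. The proof works for every choice of
$\rhobar$, semisimple or not. It uses nothing about $G$ beyond the fact
that it is affine and flat over $\OO$.
\end{remar}

\section{Mazur's finiteness condition}\label{sec_mazur}

If $\Gamma$ satisfies $\Phi_p$ and $K$ is open and normal in $\Gamma$,
then $\Hom^{\cont}(K(p),\Fp)$ is finite. By the Burnside basis theorem
$K(p)$ is topologically finitely generated, and therefore so is $Q_K$.
Corollary \ref{intro_noeth} now follows from Theorem \ref{main} and the
finitely generated case \cite[Theorem 5.7]{Q}. That case is short, and we
include a proof.

Seshadri's theorem \cite[Theorem 2]{Ses} says that if a reductive group
scheme over $\OO$ acts linearly on an affine space and preserves a closed
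subscheme, then the invariant functions on this subscheme form a finitely
generated $\OO$-algebra. By local finiteness $G^r$ admits such a
$G^0$-equivariant closed embedding. Thus $\OO[G^r]^{G^0}$ is finitely
generated for every $r\ge1$.

\begin{cor}\label{noeth}
Under the condition $\Phi_p$ the ring $R^{\ps,\Gamma}_{\Thetabar}$ is
noetherian.
\end{cor}

\begin{proof}
By Theorem \ref{main} it suffices to treat $R:=R^{\ps,Q}_{\Thetabar}$.
Choose topological generators $\sigma_1,\ldots,\sigma_r$ of $Q$, with
$r\ge1$. The words in the $\sigma_j$ are dense in $Q$, because a
non-empty subset of a finite group which is closed under multiplication
is a subgroup. By \eqref{subst} and continuity, any
$\Theta\in\Def^Q_{\Thetabar}(k[\varepsilon])$, where $\varepsilon^2=0$,
is therefore determined by the $\OO$-algebra homomorphism
\[
\OO[G^r]^{G^0}\rightarrow k[\varepsilon],\qquad
f\mapsto\Theta_r(f)(\sigma_1,\ldots,\sigma_r).
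\]
The source is finitely generated and the target is finite, so
$\Def^Q_{\Thetabar}(k[\varepsilon])$ is finite. This space is the
continuous dual of $\mm_R/\overline{(\mm_R^2+\mm_{\OO}R)}$, which thus
has a finite basis. Lifting the basis to $\mm_R$ gives a continuous
homomorphism $\OO[[y_1,\ldots,y_t]]\rightarrow R$. It maps onto each
discrete quotient of $R$ by Nakayama's lemma, and hence onto $R$ by
compactness.
\end{proof}

\section{Banach algebras and the rigid analytic space}\label{sec_rigid}

\begin{prop}\label{banach}
Let $\Gamma$ be any profinite group, let $A$ be a Banach $L$-algebra and
let $\Theta\in\cPC^{\Gamma}_G(A)$. Then $\Theta$ factors through $Q_K$
for some open normal subgroup $K$ of $\Gamma$.
\end{prop}

\begin{proof}
We first note that $\Theta_1(c)(1)=c(1)$ for all $c\in\OO[G]^{G^0}$.
Indeed, the invariant function $F(g,h):=c(gh^{-1})$ satisfies
$F(gh,h)=c(g)$ and $F(g,g)=c(1)$, so by \eqref{subst} both sides are equal
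to $\Theta_2(F)(1,1)$.

Let $A_0$ be an open bounded $\OO$-subalgebra of $A$. Choose generators
$b_1,\ldots,b_e$ of the $\OO$-algebra $\OO[G]^{G^0}$ with $b_j(1)=0$. The
set of $\delta\in\Gamma$ such that $\Theta_1(b_j)(\delta)\in pA_0$ for
all $j$ is an open neighbourhood of $1$, so it contains an open normal
subgroup $K$. Writing $c$ as a polynomial in the $b_j$, we see that
$\Theta_1(c)(\delta)\in c(1)+pA_0$ for all $c\in\OO[G]^{G^0}$ and all
$\delta\in K$.

Now fix $\delta\in K$, $f$ and $\gamma_1,\ldots,\gamma_n$. The polynomial
$P_\delta$ of Proposition \ref{recurrence} lies in $A_0[T]$ and is
congruent to $(T-1)^d$ modulo $p$. Put $E:=A_0[T]/(P_\delta)$ and choose
$t$ with $p^t\ge d$. Then
$T^{p^t}-1\equiv(T-1)^{p^t}\equiv0\pmod{pE}$, and the binomial theorem
gives $T^{p^{t+j}}-1\in p^{j+1}E$ for all $j\ge0$. Since $E$ is spanned
over $A_0$ by $1,T,\ldots,T^{d-1}$, Proposition \ref{recurrence} yields
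\[
\lambda(T^{p^{t+j}})-\lambda(1)\in
p^{j+1}\sum_{i=0}^{d-1}A_0\,\lambda(T^i).
\]
The sum is a bounded subset of $A$ independent of $j$. So \eqref{limit}
holds, and Lemma \ref{criterion} applies.
\end{proof}

We finish by deducing the representability statement of
\cite[Theorem 8.3]{PQ} from the finitely generated case, following the
same lines as that paper. Assume that $\Gamma$ satisfies $\Phi_p$. Let
$Z(\Gamma)$ be the set of Galois orbits over $k$ of continuous
$G$-pseudocharacters of $\Gamma$ with values in finite extensions of $k$.
For $z\in Z(\Gamma)$ let $\Theta_z$ be a representative over its field of
values $k_z$, and let $R^{\Gamma}_z$ be the deformation ring of
$\Theta_z$ over the unramified extension $\OO_z$ of $\OO$ with residue
field $k_z$. It is noetherian by Corollary \ref{noeth}, so we can form
the disjoint union of Berthelot generic fibres
\[
X^{\Gamma}:=\coprod_{z\in Z(\Gamma)}(\Spf R^{\Gamma}_z)^{\rig}.
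\]
For an affinoid $L$-algebra $A$, specialising the universal deformations
defines a map
\begin{equation}\label{points}
\Mor(\Sp A,X^{\Gamma})\rightarrow\cPC^{\Gamma}_G(A).
\end{equation}
Quast has shown that \eqref{points} is bijective if $\Gamma$ is
topologically finitely generated \cite[Section 6]{Q}.

\begin{cor}\label{rigid}
Under the condition $\Phi_p$ the space $X^{\Gamma}$ represents the
functor $Y\mapsto\cPC^{\Gamma}_G(\OO(Y))$ on rigid analytic spaces over
$L$.
\end{cor}

\begin{proof}
The functor is a sheaf for admissible coverings, so it is enough to prove
that \eqref{points} is bijective. If $K'\subset K$ then
$N_{K'}\subset N_K$. Thus the $Q_K$ form a cofiltered system of
topologically finitely generated quotients of $\Gamma$, and the $X^{Q_K}$
form a directed family of closed subspaces of $X^{\Gamma}$. By Theorem
\ref{main}, applied over $\OO_z$, each $(\Spf R_z^{\Gamma})^{\rig}$ is
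contained in some $X^{Q_K}$. The image of $\Sp A$ meets only finitely
many of these pieces, so the source of \eqref{points} is the directed
union of the sets $\Mor(\Sp A,X^{Q_K})$. By Proposition \ref{banach} the
target is the directed union of the sets $\cPC^{Q_K}_G(A)$. The assertion
follows from Quast's theorem for the groups $Q_K$.
\end{proof}

\end{document}
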